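\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array,color}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\hf}{\frac12}
\newcommand{\od}[1]{{\color{red}#1}}

\begin{document}

\title{Superfriezes and transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morier-Genoud, Ovsienko and Tabachnikov proved that generic superfriezes have a
glide symmetry, and that superfriezes form a supervariety isomorphic to that of
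supersymmetric Hill equations. We deduce both theorems from one observation: the
elementary diamonds of a superfrieze are the transfer matrices of the equation.
The closing of the frieze is then the monodromy condition, and the glide
reflection is matrix inversion. The proof works over any supercommutative ring,
and gives the glide symmetry at the non-generic points of the supervariety too.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Coxeter's frieze patterns~\cite{Cox} are arrays of numbers in which a local
determinant rule forces a global symmetry, a glide reflection. They are connected
with triangulations of polygons~\cite{CoCo}, with cluster algebras, and with
linear difference equations whose solutions are all antiperiodic~\cite{MOST};
see the survey~\cite{MG}.

Morier-Genoud, Ovsienko and Tabachnikov~\cite{MOT} defined a version of these
patterns with even and odd entries, called superfriezes. Explicit formulas for
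the entries were found by Ustinov~\cite{Ust}. Superfriezes later reappeared in
cluster algebras with Grassmann variables~\cite{OS}, and in the decorated super
Teichm\"uller theory of a polygon~\cite{MOZ1}.

The purpose of this note is to give a short proof of the two main theorems
of~\cite{MOT}: the glide symmetry, and the isomorphism between the supervarieties
of superfriezes and of Hill equations.

The original proof starts from the frieze. One induction shows that the
South-East diagonals solve a difference equation, and another shows that the
North-East diagonals solve a second equation. The two equations are compared
along the lower boundary to obtain periodicity, and their solutions are then
matched to obtain the glide symmetry.

We start from the equation. Its transfer matrices overlap, and so they fit
together into a single array, each matrix being one elementary diamond. This
array obeys the frieze rule. Since a generic superfrieze is determined by its
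first rows, it is such an array. Both theorems are now read off from matrices.
The rows of $1$'s and $0$'s at the bottom say that the transfer matrix over a
period is $P=\mathrm{diag}(-1,-1,1)$. The glide symmetry says that the transfer
matrices over two complementary parts of a period have product~$P$. The second
equation is not needed, and periodicity comes out as a consequence.

For Coxeter's friezes, the use of products of $2\times2$ matrices is classical,
and it is our model; Cuntz and Holm give a precise account
in~\cite[Proposition~2.4]{CH}. In the supercase, it was already noticed
in~\cite[Section~2.3]{MOT} that a single diamond can be regarded as an element of
the supergroup $\OSp(1|2)$. What we add is that, with a suitable choice of signs,
this element is a transfer matrix of the equation. The closest later work is that
of Musiker, Ovenhouse and Zhang~\cite{MOZ2}, who express the entries of
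$\OSp(1|2)$ holonomy matrices on a triangulated polygon through super
$\lambda$-lengths and $\mu$-invariants. No result of these papers is used in the
proofs below.

The main statements are Theorems~\ref{GlideThm} and~\ref{IsoThm}. They contain
the theorems of~\cite[Sections~2.6 and~2.7]{MOT}, and say slightly more: the
frieze rule and the glide symmetry hold at every point of the supervariety,
generic or not.

Section~\ref{TransSec} concerns transfer matrices and contains the only
computation of the paper. Section~\ref{FriezeSec} applies it to superfriezes.
Two questions are stated in Section~\ref{OpenSec}, and the Appendix verifies the
standard property of the supertranspose that we need.

\section{Transfer matrices of supersymmetric difference equations}\label{TransSec}

In this section we recall the supersymmetric Hill equations and find the
relations among the entries of their transfer matrices. Throughout,
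$\Rc=\Rc_{\bar0}\oplus\Rc_{\bar1}$ is a supercommutative ring; in particular,
odd elements anticommute and have square zero. We fix an integer $m\geq0$ and put
$n=m+3$.

\subsection{The classical case}

The following outline serves only as a guide. The transfer matrices of the
equation $V_i=a_iV_{i-1}-V_{i-2}$ are
$$
\begin{pmatrix}0&1\\-1&a_j\end{pmatrix}\cdots
\begin{pmatrix}0&1\\-1&a_i\end{pmatrix}
=\begin{pmatrix}-B&A\\-D&C\end{pmatrix},
$$
where $B,A,D,C$ are the top, left, right and bottom entries of a diamond in the
frieze with first row $(a_i)$. Coxeter's rule $AD-BC=1$ says that the determinant
is~$1$. Up to an overall sign, inverting the matrix exchanges $B$ and $C$ and
keeps $A$ and $D$, that is, it turns the diamond upside down.

\subsection{Supersymmetric Hill equations and the supervariety $\E_n$}

Let $a_i\in\Rc_{\bar0}$ and $\beta_i\in\Rc_{\bar1}$, $i\in\Z$, be arbitrary
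sequences. The difference equation of~\cite{MOT} with these coefficients is
\begin{equation}\label{Eq}
\begin{pmatrix}V_{i-1}\\V_i\\W_i\end{pmatrix}
=S_i\begin{pmatrix}V_{i-2}\\V_{i-1}\\W_{i-1}\end{pmatrix},
\qquad
S_i=\left(\begin{array}{cc|c}
0&1&0\\-1&a_i&-\beta_i\\\hline 0&\beta_i&1
\end{array}\right),
\end{equation}
with unknowns $V_i,W_i\in\Rc$. Since $\beta_i^2=0$, the matrix $S_i$ has the
inverse
\begin{equation}\label{Sinv}
S_i^{-1}=\left(\begin{array}{cc|c}
a_i&-1&-\beta_i\\1&0&0\\\hline -\beta_i&0&1
\end{array}\right).
\end{equation}

The \emph{transfer matrices} $M_{i,j}$ are defined for all $i,j\in\Z$ by
$M_{i,i-1}=\Id$ and $M_{i,j}=S_jM_{i,j-1}$. Thus $M_{i,j}=S_j\cdots S_i$ for
$j\geq i$. In all cases $M_{i,j}$ takes the vector $(V_{i-2},V_{i-1},W_{i-1})$ of
a solution to $(V_{j-1},V_j,W_j)$, and therefore
\begin{equation}\label{Comp}
M_{j+1,k}\,M_{i,j}=M_{i,k}\qquad\text{for all }i,j,k\in\Z.
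\end{equation}

\begin{defn}
Suppose that
\begin{equation}\label{Per}
a_{i+n}=a_i,\qquad\beta_{i+n}=-\beta_i\qquad\text{for all }i.
\end{equation}
Then~\eqref{Eq} is a \emph{Hill equation} if every solution satisfies
$V_{i+n}=-V_i$ and $W_{i+n}=W_i$.
\end{defn}

The initial vector of a solution is arbitrary, so this is the \emph{monodromy
condition}
\begin{equation}\label{Mon}
M_{i,i+n-1}=P\quad\text{for all }i,
\qquad\text{where}\quad P=\mathrm{diag}(-1,-1,1).
\end{equation}
Sequences satisfying~\eqref{Per} form an affine superspace with coordinates
$a_1,\ldots,a_n$, $\beta_1,\ldots,\beta_n$. The supervariety $\E_n$ is defined in
this space by the polynomial equations~\eqref{Mon}.

\subsection{The entries of a transfer matrix}

A $3\times3$ matrix is \emph{even} if its entries have the same parities as those
of $S_i$. We name the entries of an even matrix $g$, and define a matrix $g^*$,
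as follows:
\begin{equation}\label{Star}
g=\left(\begin{array}{cc|c}
-B&A&-\Xi\\-D&C&-\Sigma\\\hline -\Psi&\Phi&E
\end{array}\right),
\qquad
g^*=\left(\begin{array}{cc|c}
C&-A&-\Phi\\D&-B&-\Psi\\\hline -\Sigma&\Xi&E
\end{array}\right).
\end{equation}
Up to conjugation by a constant matrix, $g^*$ is the supertranspose of $g$. Hence
$(gh)^*=h^*g^*$; see the Appendix.

\begin{lem}\label{KeyLem}
Let $g$ be a transfer matrix. Then $g^{-1}=g^*$, $E=1+\Xi\Sigma$, and
\begin{equation}\label{Rule}
AD-BC=1+\Sigma\Xi,\qquad A\Sigma-C\Xi=\Phi,\qquad B\Sigma-D\Xi=\Psi.
\end{equation}
\end{lem}

\begin{proof}
The even matrices with $g^{-1}=g^*$ form a group, because $(gh)^*=h^*g^*$ and
$\Id^*=\Id$. By~\eqref{Sinv} this group contains every $S_i$, hence every
transfer matrix.

Next, multiply $g$ on the left by a matrix $S_k$, with coefficients $a,\beta$.
The new third column has $\Xi'=\Sigma$, $\Sigma'=a\Sigma-\Xi+\beta E$ and
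$E'=E-\beta\Sigma$, so that
$$
E'-1-\Xi'\Sigma'=(1+\beta\Sigma)\,(E-1-\Xi\Sigma).
$$
The factor $1+\beta\Sigma$ is invertible. As the relation $E=1+\Xi\Sigma$ holds
for $M_{i,i-1}=\Id$, it holds for all $M_{i,j}$.

Finally, the entry $(1,1)$ of $gg^*=\Id$ is the first relation in~\eqref{Rule}.
The entries $(1,3)$ and $(2,3)$ of $g^*g=\Id$ are $A\Sigma-C\Xi=E\Phi$ and
$B\Sigma-D\Xi=E\Psi$. Multiplying them by $E^{-1}=1-\Xi\Sigma$ does not change
their left-hand sides, and gives the other two relations.
\end{proof}

The lemma spells out the fact that transfer matrices belong to $\OSp(1|2)$. A
reader who knows the equations of this supergroup and its inversion formula (see,
for example, \cite[Section~2]{MOZ2}) can skip the proof.

\section{Superfriezes}\label{FriezeSec}

The relations~\eqref{Rule} are exactly the frieze rule of~\cite{MOT}. In this
section we assemble the transfer matrices into an array, show that every generic
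superfrieze arises in this way, and deduce the two theorems.

\subsection{The definition}

We keep the indexing of~\cite{MOT}. An array has even entries $f_{i,j}$ and odd
entries $\varphi_{i,j}$, $\varphi_{i+\hf,j+\hf}$, where $i,j\in\Z$. The
\emph{level} of an entry is its second index minus its first; it grows downwards.
The \emph{elementary diamond} $\Delta_{i,j}$ is
$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccc}
&&B&&\\[3pt]
&\od{\Xi}&&\od{\Psi}&\\[3pt]
A&&&&D\\[3pt]
&\od{\Phi}&&\od{\Sigma}&\\[3pt]
&&C&&
\end{array}
\quad=\quad
\begin{array}{ccccc}
&&f_{i+1,j-1}&&\\[3pt]
&\od{\varphi_{i+\hf,j-\hf}}&&\od{\varphi_{i+1,j}}&\\[3pt]
f_{i,j-1}&&&&f_{i+1,j}\\[3pt]
&\od{\varphi_{i,j}}&&\od{\varphi_{i+\hf,j+\hf}}&\\[3pt]
&&f_{i,j}&&
\end{array}
$$
Its three lower entries $\Phi,C,\Sigma$ have level $j-i$, and the other five have
smaller level.

\begin{defn}
A \emph{superfrieze of width $m$} consists of even entries of levels
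$-2,\ldots,m+1$ and odd entries of levels $-1,\ldots,m+1$, such that:
\begin{enumerate}
\item[(a)] the even entries of levels $-1$ and $m$ are equal to $1$;
\item[(b)] the even entries of levels $-2$ and $m+1$, and the odd entries of
levels $-1$ and $m+1$, are equal to $0$;
\item[(c)] every diamond $\Delta_{i,j}$ with $0\leq j-i\leq m+1$ satisfies the
\emph{frieze rule}~\eqref{Rule}.
\end{enumerate}
It is \emph{generic} if the even entries between the two rows of $1$'s are
invertible.
\end{defn}

\subsection{Diamonds are transfer matrices}

The \emph{array of the equation}~\eqref{Eq} is defined, for all $i,j\in\Z$, by
three entries of $M_{i,j}$:
$$
f_{i,j}=(M_{i,j})_{22},\qquad
\varphi_{i,j}=(M_{i,j})_{32},\qquad
\varphi_{i+\hf,j+\hf}=-(M_{i,j})_{23}.
$$
From $M_{i,i-1}=\Id$ and $M_{i,i}=S_i$ we get its entries of levels $-1$ and $0$:
\begin{equation}\label{Top}
f_{i,i-1}=1,\quad\varphi_{i,i-1}=\varphi_{i+\hf,i-\hf}=0,\qquad
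f_{i,i}=a_i,\quad\varphi_{i,i}=\varphi_{i+\hf,i+\hf}=\beta_i.
\end{equation}
Also $f_{i,i-2}=0$, by~\eqref{Sinv}, since $M_{i,i-2}=S_{i-1}^{-1}$.

\begin{prop}\label{MainProp}
For all $i,j\in\Z$,
\begin{equation}\label{Diamond}
M_{i,j}=\left(\begin{array}{cc|c}
-f_{i+1,j-1}&f_{i,j-1}&-\varphi_{i+\hf,j-\hf}\\[3pt]
-f_{i+1,j}&f_{i,j}&-\varphi_{i+\hf,j+\hf}\\[3pt]\hline
-\varphi_{i+1,j}&\varphi_{i,j}&*
\end{array}\right).
\end{equation}
In other words, the letters $A,B,C,D,\Xi,\Psi,\Phi,\Sigma$ have the same meaning
for the matrix $M_{i,j}$ and for the diamond $\Delta_{i,j}$. Hence every diamond
of the array satisfies the frieze rule.
\end{prop}

\begin{proof}
The first column of $S_i$ is $(0,-1,0)^t$, and $M_{i,j}=M_{i+1,j}S_i$. So the
first column of $M_{i,j}$ is minus the second column of $M_{i+1,j}$. This gives
the last two rows of~\eqref{Diamond}. The first row of $S_j$ is $(0,1,0)$, and
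$M_{i,j}=S_jM_{i,j-1}$. So the first row of $M_{i,j}$ is the second row of
$M_{i,j-1}$. The frieze rule follows from Lemma~\ref{KeyLem}.
\end{proof}

\begin{ex}
The product
$$
M_{0,1}=S_1S_0=\left(\begin{array}{cc|c}
-1&a_0&-\beta_0\\
-a_1&a_0a_1-1+\beta_0\beta_1&-a_1\beta_0-\beta_1\\\hline
-\beta_1&a_0\beta_1+\beta_0&1+\beta_0\beta_1
\end{array}\right)
$$
displays the diamond with top entry $1$ and side entries $a_0$, $a_1$.
\end{ex}

\subsection{Generic superfriezes}

This is the only step in which genericity is used.

\begin{lem}\label{GenLem}
A generic superfrieze agrees, in all its entries, with the array of the
equation~\eqref{Eq} whose coefficients are $a_i=f_{i,i}$ and
$\beta_i=\varphi_{i,i}$.
\end{lem}

\begin{proof}
In the diamond $\Delta_{i,i}$ of the superfrieze we have $A=1$ and $\Xi=0$, so
$\Sigma=\Phi=\beta_i$. By~\eqref{Top}, the two arrays agree up to level $0$. Both
obey the frieze rule. In each further diamond of the superfrieze $B$ is
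invertible, and the rule determines the three lower entries from the other five:
$$
\Sigma=B^{-1}(\Psi+D\Xi),\qquad
C=B^{-1}(AD-1-\Sigma\Xi),\qquad
\Phi=A\Sigma-C\Xi.
$$
The claim follows by induction on the level.
\end{proof}

\subsection{Closing and monodromy}

We say that the array of an equation is \emph{closed} (of width $m$) if
\begin{equation}\label{Close}
f_{i,i+m}=1,\qquad f_{i,i+m+1}=0,\qquad\varphi_{i,i+m+1}=0
\qquad\text{for all }i\in\Z.
\end{equation}
No periodicity of the coefficients is assumed here.

\begin{lem}\label{CloseLem}
The array is closed if and only if the monodromy condition~\eqref{Mon} holds. In
that case, it contains a superfrieze of width $m$ in the levels up to $m+1$.
\end{lem}

\begin{proof}
By~\eqref{Diamond}, the equations~\eqref{Close} say that the first column of
every $M_{i,i+n-1}$ is $(-1,0,0)^t$. So they follow from~\eqref{Mon}.

Conversely, assume~\eqref{Close}. The diamond $\Delta_{i,i+m+1}$ has $A=1$ and
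$C=\Phi=0$, so $\Sigma=0$. Thus all odd entries of level $m+1$ vanish, which was
the only property of a superfrieze still missing. The diamond
$\Delta_{i,i+m+2}$ now has $B=1$ and $A=D=\Xi=\Psi=0$. The frieze rule gives
$\Sigma=0$, $C=-1$ and $\Phi=0$, and $E=1+\Xi\Sigma=1$. This says that
$M_{i,i+m+2}=P$.
\end{proof}

\subsection{The glide symmetry}

By Lemma~\ref{GenLem}, a generic superfrieze of width $m$ is part of a closed
array. The latter gives a meaning to its entries for all values of the indices.

\begin{thm}\label{GlideThm}
Every closed array of width $m$, and in particular every generic superfrieze of
width $m$, satisfies
\begin{equation}\label{Glide}
\begin{array}{rcl}
f_{i,j}&=&f_{j-m-1,\,i-2},\\[3pt]
\varphi_{i,j}&=&\varphi_{j-m-\frac32,\,i-\frac32},\\[3pt]
\varphi_{i+\hf,j+\hf}&=&-\varphi_{j-m-1,\,i-1},
\end{array}
\end{equation}
for all $i,j\in\Z$. Shifting both indices by $n$ preserves the even entries and
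changes the sign of the odd ones.
\end{thm}

\begin{proof}
By~\eqref{Comp} and Lemma~\ref{CloseLem}, we have
$M_{i,j}\,M_{j-m-2,\,i-1}=M_{j-n+1,\,j}=P$. Hence, by Lemma~\ref{KeyLem},
$$
M_{j-m-2,\,i-1}=M_{i,j}^*\,P=\left(\begin{array}{cc|c}
-C&A&-\Phi\\-D&B&-\Psi\\\hline \Sigma&-\Xi&E
\end{array}\right),
$$
where the letters refer to $\Delta_{i,j}$. Write the left-hand side
using~\eqref{Diamond}. The entries $(1,1)$, $(1,3)$ and $(3,1)$ are the three
relations~\eqref{Glide}. Applying~\eqref{Glide} twice gives the last statement.
\end{proof}

In pictures, the diamonds $\Delta_{i,j}$ and $\Delta_{j-m-2,\,i-1}$ are
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccc}
&&B&&\\
&\od{\Xi}&&\od{\Psi}&\\
A&&&&D\\
&\od{\Phi}&&\od{\Sigma}&\\
&&C&&
\end{array}
\qquad\text{and}\qquad
\begin{array}{ccccc}
&&C&&\\
&\od{\Phi}&&\od{-\Sigma}&\\
A&&&&D\\
&\od{-\Xi}&&\od{\Psi}&\\
&&B&&
\end{array}
$$

\begin{rem}
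The frieze rule alone does not imply the symmetry. There are non-periodic
classical friezes with zero entries~\cite[Example~2.2]{CH}, and these are
superfriezes whose odd entries vanish.
\end{rem}

\subsection{The supervariety of superfriezes}

The second column $(f_{i,j-1},f_{i,j},\varphi_{i,j})$ of $M_{i,j}$, as a function
of $j$, solves~\eqref{Eq}. For $j=i-2$ it equals $(-1,0,0)$, by~\eqref{Sinv}. So
$f_{i,j}$ and $\varphi_{i,j}$ are the polynomials in the coefficients that
\cite{MOT} defines by this recurrence and this initial condition; they are the
supercontinuants of~\cite{Ust}. The next definition is therefore the one
of~\cite[Section~2.7]{MOT}.

\begin{defn}
The \emph{supervariety $\F_m$ of superfriezes of width $m$} is defined by the
polynomial equations~\eqref{Close} in the affine superspace of sequences
satisfying~\eqref{Per}.
\end{defn}

\begin{thm}\label{IsoThm}
The algebraic supervarieties $\F_m$ and $\E_{m+3}$ are isomorphic; in fact,
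their defining ideals are equal. Every $\Rc$-point of $\F_m$ gives a superfrieze
of width $m$, and every generic superfrieze of width $m$ over $\Rc$ comes from
exactly one $\Rc$-point.
\end{thm}

\begin{proof}
By Lemma~\ref{CloseLem}, the systems~\eqref{Close} and~\eqref{Mon} have the same
solutions in every supercommutative ring. Taking this ring to be the quotient of
the polynomial ring by either ideal, we see that each ideal contains the other.
The same lemma shows that every point gives a superfrieze.

A generic superfrieze is part of a closed array, by Lemma~\ref{GenLem}. Its
coefficients satisfy~\eqref{Per}, by Theorem~\ref{GlideThm}, and so they form a
point of $\F_m$. This point is unique because its coordinates are entries of the
superfrieze.
\end{proof}

\section{Open problems}\label{OpenSec}

In the classical case, the friezes that come from difference equations are the
tame ones, whose adjacent $3\times3$ minors vanish; see~\cite{CH,MOST}.

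\begin{pb}
Find a condition on minors, or on Berezinians, that singles out the superfriezes
coming from $\F_m$.
\end{pb}

It is conjectured in~\cite[Section~3.2]{MOT} that certain equations of order
$\frac52$ correspond to a super version of $2$-friezes. These equations also have
transfer matrices.

\begin{pb}
Find local relations among the entries of these matrices that can play the role
of~\eqref{Rule}.
\end{pb}

\section*{Appendix: the supertranspose}

Write an even matrix in blocks, with $X$ of size $2\times2$, and define its
supertranspose in the usual way (see~\cite{Ber}):
$$
g=\begin{pmatrix}X&u\\v&e\end{pmatrix},\qquad
g^{\st}=\begin{pmatrix}X^t&v^t\\-u^t&e\end{pmatrix}.
$$
For two blocks one has $(YZ)^t=Z^tY^t$, except that a minus sign appears when
both blocks are odd. Therefore
$$
(g_1g_2)^{\st}=
\begin{pmatrix}
X_2^tX_1^t-v_2^tu_1^t&X_2^tv_1^t+v_2^te_1\\[3pt]
-u_2^tX_1^t-e_2u_1^t&-u_2^tv_1^t+e_2e_1
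\end{pmatrix}
=g_2^{\st}g_1^{\st}.
$$
In the notation of~\eqref{Star},
$$
g^{\st}=\left(\begin{array}{cc|c}
-B&-D&-\Psi\\A&C&\Phi\\\hline \Xi&\Sigma&E
\end{array}\right),
\qquad
g^*=J^{-1}g^{\st}J,
\qquad
J=\left(\begin{array}{cc|c}
0&1&0\\-1&0&0\\\hline 0&0&1
\end{array}\right).
$$
It follows that $(g_1g_2)^*=g_2^*g_1^*$.

\end{document}
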